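\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{result}[definition]{Result}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{key}[definition]{Key Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gc}{\mathfrak{g}^{\mathbb{C}}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\E}{\mathcal{E}}
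\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Proper holomorphic maps]{Proper holomorphic maps between domains with large automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study proper holomorphic maps between bounded pseudoconvex domains of the same dimension whose
complete holomorphic vector fields span the tangent space, over $\C$, outside an analytic set of
codimension at least two. We show that, on the universal covers, such a map is the product of a
biholomorphism and of self-maps of the disc. No boundary regularity is assumed, and the bound on the
codimension is optimal. This extends the Alexander-type theorem for bounded symmetric domains to a
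class that contains all Siegel domains and all hyperbolic convex tubes.
\end{abstract}
\maketitle

\section{Introduction and statement of results}\label{S:intro}

Our main result is the following theorem, in which $\Delta$ is the unit disc and $\wt D$ is the
universal cover of a domain $D$.

\begin{theorem}\label{T:main}
Let $D_1$ and $D_2$ be bounded pseudoconvex domains in $\Cn$. Assume that, on each of them, the
complete holomorphic vector fields span $\Cn$ over $\C$ at every point outside an analytic subset of
codimension at least two. Let $F:D_1\to D_2$ be a proper holomorphic map. Then there exist an integer
$r\geq 0$, a complex manifold $N$, and biholomorphic identifications of $\wt D_1$ and $\wt D_2$ with
$\Delta^r\times N$ under which $F$ lifts to
\[
 (x_1,\dots,x_r,\nu)\longmapsto(\beta_1(x_1),\dots,\beta_r(x_r),\nu),
\]
where the $\beta_j$ are holomorphic self-maps of $\Delta$. If $D_1$ and $D_2$ are simply connected, the
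$\beta_j$ are finite Blaschke products.

In particular, if either $\wt D_1$ or $\wt D_2$ has no disc factor, then $F$ is an unbranched covering,
and hence a biholomorphism whenever $D_2$ is simply connected.
\end{theorem}

Here a vector field is \emph{complete} if its flow exists for all real times, and a manifold \emph{has a
disc factor} if it is biholomorphic to $\Delta\times N$ for some $N$. By H.~Cartan's theorem, the
complete holomorphic vector fields on a bounded domain $D$ form the finite-dimensional real Lie
algebra $\aut(D)$ of $\Aut(D)$. It is convenient to name our hypothesis.

\begin{definition}
For a subalgebra $\g\subset\aut(D)$, let $\Sigma(\g)$ be the analytic set of points of $D$ at which the
fields in $\g$ do not span $\Cn$ over $\C$. We call $\g$ \emph{large} if $\Sigma(\g)$ is empty or has
codimension at least two.
\end{definition}

Thus $\aut(D)$ is large exactly when the identity component of $\Aut(D)$ has an orbit that is generic,
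in the sense of CR geometry, and leaves no complex hypersurface invariant.
\smallskip

The model for Theorem~\ref{T:main} is Alexander's theorem \cite{Al} that a proper holomorphic self-map of
the ball $\mathbb{B}^n$, $n\geq2$, is an automorphism. Following work of Henkin--Novikov \cite{HN}, Tsai
\cite{Ts} and Tu \cite{Tu}, Bharali and Janardhanan \cite[Theorem~1.1]{BJ} proved that a proper
holomorphic map between bounded symmetric domains of dimension $n\geq 2$, one of which is irreducible,
is biholomorphic. Seo \cite{Se} treated reducible symmetric domains, and Mok--Ng--Tu \cite{MNT} studied
proper images of the irreducible ones of higher rank. Beyond the symmetric case, the closest results
known to us are those of Tumanov--Khenkin \cite{TK} and Tumanov \cite{Tum}, by which proper holomorphic
maps of \emph{nondegenerate} Siegel domains (a class that contains no tube) are biholomorphic, and those
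of Barrett \cite{Ba} and Isaev--Kruzhilin \cite{IK} on Reinhardt domains.
\smallskip

Three comments will help to place Theorem~\ref{T:main} among these results.
\begin{itemize}
\item[$a)$] A bounded symmetric domain is homogeneous, pseudoconvex and simply connected. An irreducible
one of dimension $n\geq2$ has no disc factor, since its Bergman metric is not a product. Hence
Theorem~\ref{T:main} contains \cite[Theorem~1.1]{BJ}.

\item[$b)$] It is suggested in \cite{BJ} that one should look at automorphism groups that are big
without being transitive. In our theorem the orbits may be totally real, and the boundary is
arbitrary. The theorem applies to all Siegel domains, homogeneous or not; to all tubes over convex
domains that contain no line; and to bounded pseudoconvex Reinhardt domains in $(\C^*)^n$. It also
applies to the unit ball of any unitarily invariant norm on the $k\times m$ matrices, $k\neq m$, since
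the matrices of non-maximal rank have codimension $|k-m|+1$.

\item[$c)$] Codimension one cannot be allowed for either domain. Let
$E_a=\{|z|^2+|w|^{2a}<1\}\subset\C^2$. Then $\Sigma(\aut(E_a))\subset\{w=0\}$, and $(z,w)\mapsto(z,w^2)$
gives branched proper maps $E_2\to\mathbb{B}^2$ and $\mathbb{B}^2\to E_{1/2}$. Nor can ``covering'' be
improved in general. Squaring all the coordinates is a proper self-map of a bounded Reinhardt domain in
$(\C^*)^3$ whose logarithmic image is a round cone with vertex $0$, and the universal cover of this
domain is an irreducible symmetric domain.
\end{itemize}

We detect the branching of a proper map $F:D\to D'$ through the poles of the meromorphic vector fields
\[
 F^*X:=(F')^{-1}(X\circ F),\qquad X\in\aut(D').
\]
A vector field and its lift to a covering space will be denoted by the same symbol. Most of our work
goes into the following statement.

\begin{key}\label{K}
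Let $D\subset\Cn$ be a bounded pseudoconvex domain, let $\g\subset\aut(D)$ be large, and let $F$ be a
proper holomorphic map of $D$ onto a bounded domain $D'\subset\Cn$. Suppose that one of the fields
$F^*X$, $X\in\aut(D')$, has a pole along an irreducible hypersurface $P\subset\wt D$. Then there is a
biholomorphism $\wt D\cong\Delta\times N$ under which $P=\{c\}\times N$ for some $c\in\Delta$. The two
foliations of this product are preserved by $\g$ and by all the fields $F^*X$.
\end{key}

In outline, the proof runs as follows.
\begin{itemize}
\item We complexify the action of $\g$ and replace $D$ by a Riemann domain $\Lambda$ over a complex Lie
group. Pseudoconvexity forces $\Lambda$ to have Lipschitz boundary.
\item By means of the Bergman kernel, $F^*X$ extends meromorphically across this boundary. The extension
is tangent to the boundary.
\item Reflection in the real orbits that make up the boundary shows that a family of translates of
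components of $F^*X$ spans a finite-dimensional space. The poles of these translates therefore cannot
move. As a result, almost every conormal to the boundary lies either in a fixed line or in a fixed
complementary hyperplane.
\item This dichotomy yields two complementary foliations, which we show to be those of a global product.
\end{itemize}

Several ingredients are borrowed. The construction of $\Lambda$ is that of Palais \cite{Pa}. The
geodesic convexity of invariant plurisubharmonic functions is a known principle; see Loeb \cite{Lo}. The
use of a symmetry to continue the Bergman kernel, and with it a proper map, goes back to Bell \cite{Be2}
and Barrett \cite{Ba}. The comparison of the symmetries of the source with those pulled back from the
target appears in \cite{IK}.
\smallskip

Since the Key Lemma asks nothing of $\Aut(D')$, it also yields a one-sided theorem.

\begin{theorem}\label{T:lift}
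Let $D_1\subset\Cn$ be a bounded pseudoconvex domain such that $\aut(D_1)$ is large and $\wt D_1$ has no
disc factor. Let $F$ be a proper holomorphic map of $D_1$ onto any bounded domain $D_2\subset\Cn$. Then
$F^*X\in\aut(D_1)$ for every $X\in\aut(D_2)$. In particular, the set of critical values of $F$ is
invariant under the identity component of $\Aut(D_2)$.
\end{theorem}

For Siegel domains and tubes, a disc factor can be read off from the defining data. Let
$\Omega\subset\R^k$ be a convex domain that contains no line, and let $H:\C^m\times\C^m\to\C^k$,
$m\geq0$, be a Hermitian map such that, for $u\neq0$, $H(u,u)$ is a non-zero element of the recession
cone of $\Omega$. We call
\[
 D(\Omega,H):=\{(z,u)\in\C^k\times\C^m:\im z-H(u,u)\in\Omega\}
\]
a \emph{Siegel domain with convex base}. When $\Omega$ is a cone these are the usual Siegel domains, and
when $m=0$ they are the hyperbolic convex tubes. We say that $D(\Omega,H)$ \emph{splits} if, after a real
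linear change of the variable $z$, we have $\Omega=I\times\Omega_0$ for an interval $I$, and the first
component of $H$ vanishes.

\begin{corollary}\label{C:siegel}
Let $F:D_1\to D_2$ be a proper holomorphic map between Siegel domains with convex bases, of the same
dimension. Then $D_1$ and $D_2$ are biholomorphic, and $F$ itself is a biholomorphism unless both domains
split. Every domain that splits has non-injective proper holomorphic self-maps.
\end{corollary}

Section~\ref{S:primer} constructs $\Lambda$, and Section~\ref{S:bdry} describes its boundary. The
extension and reflection arguments are in Section~\ref{S:essn}. The Key Lemma is proved in
Section~\ref{S:key}, and the other results are deduced from it in Sections~\ref{S:main}
and~\ref{S:rest}.
\medskip

\section{A primer on complexified actions}\label{S:primer}

In Sections \ref{S:primer}--\ref{S:key}, $D\subset\Cn$ is a bounded pseudoconvex domain and
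$\g\subset\aut(D)$ is large. We identify a holomorphic vector field $Y$ with the real vector field whose
trajectories solve $\dot p=Y(p)$. Let $\varpi:M\to D$ be the universal covering; $M$ is a Stein manifold
\cite{St}. The set
\[
 M^\circ:=\varpi^{-1}(D\setminus\Sigma(\g))
\]
is connected and simply connected, because its complement has codimension at least two. The algebra
$\gc:=\g\otimes\C$ acts on $M$ by holomorphic vector fields. Their local flows normalize this action, so
they preserve $M^\circ$. We fix a conjugation-invariant Hermitian norm on $\gc$.

Let $\GG$ be the simply connected complex Lie group whose algebra of right-invariant vector fields is
$\gc$. We write $Y^R$ and $Y^L$ for the right- and left-invariant fields with value $Y$ at the identity
$e$. For a subspace $\vv\subset\gc$, $\vv^L$ is the corresponding left-invariant distribution.
Conjugation on $\gc$ integrates to an antiholomorphic automorphism $h\mapsto\bar h$ of $\GG$. Let $G$ be
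the identity component of its fixed group. The universal covering group $\wt G$ acts on $M$, and it acts
on $\GG$ by left translations.

The vector fields $(Y^R,Y)$, $Y\in\gc$, span a holomorphic foliation of $\GG\times M$ whose leaves are
locally graphs over $\GG$. Right translations in the first factor permute the leaves. Fix a leaf
$\Lambda$ that meets $\GG\times M^\circ$, give it its manifold topology, and let
\[
 \pi:\Lambda\to\GG,\qquad q:\Lambda\to M^\circ,\qquad \rho:=\varpi\circ q:\Lambda\to D
\]
be the projections. The group $\wt G$ acts on $\Lambda$, and these maps are equivariant. As $\pi$ is a
local biholomorphism, $Y^R$ and $Y^L$ lift to $\Lambda$. We denote their time-one flows, where defined,
by $\exp(Y)\lambda$ and $\lambda\exp(Y)$ respectively.

\begin{lemma}\label{L:basic}
With this notation:
\begin{itemize}
\item[$i)$] $q$ is a surjective submersion with connected fibres, and $\ker dq=\h^L$ for a complex
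subalgebra $\h\subset\gc$ of codimension $n$.
\item[$ii)$] If $\vv\supset\h$ is a complex subspace with $[\h,\vv]\subset\vv$, then $\vv^L$ projects to a
$\g$-invariant holomorphic distribution on $M^\circ$. Every germ of a $\g$-invariant holomorphic
distribution at a point of $M^\circ$ arises in this way, and so extends to $M^\circ$.
\item[$iii)$] Let $\gamma:[0,1)\to\Lambda$ be a path. If, as $t\to1$, $\pi\circ\gamma$ has a limit and
$\rho\circ\gamma$ has a cluster point in $D$, then $\gamma$ has a limit in $\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $dq(Y^R)=Y\circ q$, the map $q$ is a submersion. Its image is an orbit of the local flows of
$\gc$. All such orbits in $M^\circ$ are open, so $q$ is onto. Let $s$ be a section of $q$ near a point
$p$. Each point of $q^{-1}(p)$ is a right translate $s(p)k$, and right translation by such a $k$ preserves
$\Lambda$. Hence $(p',s(p)k)\mapsto s(p')k$ trivializes $q$ near $p$. A fibre bundle with connected total
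space and simply connected base has connected fibres.

If a distribution on an open subset of $M^\circ$ is $\g$-invariant, its preimage under $dq$ is invariant
under the flows of the $Y^R$, which are left translations. Locally, this preimage is therefore of the
form $\vv^L$. The zero distribution gives $\h$, which completes $(i)$. In general $\vv\supset\h$, and
$[\h,\vv]\subset\vv$ because $\vv^L$ is a pull-back. Conversely, these two conditions say that $\vv^L$
projects locally, and it then projects globally because the fibres are connected. This proves $(ii)$.

For $(iii)$, let $h$ be the limit and $p$ the cluster point. Take a flow box around $(h,p)$ for the
analogous foliation of $\GG\times D$, whose plaques are graphs over a ball around $h$. The path
$\pi\circ\gamma$ eventually stays in this ball, and $(\pi\circ\gamma,\rho\circ\gamma)$ enters the flow box
at arbitrarily late times. So it eventually stays in a single plaque, and $\gamma$ converges.
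\end{proof}
\medskip

\section{The boundary geometry of $\Lambda$}\label{S:bdry}

For $\lambda\in\Lambda$, let $\delta(\lambda)$ be the supremum of the $r$ such that $\lambda\exp(A)$ is
defined whenever $|A|<r$. The function $\delta$ is positive, lower semicontinuous and $\wt G$-invariant.
It is finite by Liouville's theorem, applied to $\zeta\mapsto\rho(\lambda\exp(\zeta A))$ with
$A\notin\h$.

\begin{lemma}\label{L:psh}
For $y\in\g$ and $\lambda\in\Lambda$, the function $t\mapsto-\log\delta(\exp(ity)\lambda)$ is convex on its
interval of definition.
\end{lemma}

\begin{proof}
For $|A|=1$, let $R_A(\lambda)$ be the supremum of the $r$ such that $\lambda\exp(\zeta A)$ is defined for
$|\zeta|<r$. Embed $M$ as a closed submanifold of a Euclidean space. Suppose that the vector-valued
function $(\lambda,\zeta)\mapsto q(\lambda\exp(\zeta A))$ extends holomorphically from a neighbourhood of
$(\lambda_0,0)$ to the product of a ball around $\lambda_0$ with $\{|\zeta|<r\}$. By the identity theorem,
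the extension has values in $M$ and, together with $\pi(\lambda_0)\exp(\zeta A)$, defines a disc in
$\GG\times M$ tangent to the foliation. Hence $R_A(\lambda_0)\geq r$. So $R_A$ is the Hartogs radius of
this function, and by Hartogs' theorem $-\log R_A$ is plurisubharmonic or identically $-\infty$.

It follows that the upper semicontinuous function $-\log\delta=\sup_A(-\log R_A)$ is plurisubharmonic.
Thus $\zeta\mapsto-\log\delta(\exp(\zeta y)\lambda)$ is subharmonic on a horizontal strip. As it depends only
on $\im\zeta$, it is convex.
\end{proof}

The quotient $G\backslash\GG$ is an affine symmetric space, and its geodesics are the curves
$t\mapsto G\exp(ity)h$, with $y\in\g$ and $h\in\GG$; see \cite[Chapter~XI]{KN}. By Whitehead's theorem
\cite[Chapter~I, \S6]{He}, each of its points has arbitrarily small convex normal neighbourhoods $B$. Any
two points of such a $B$ are joined by a unique geodesic in $B$, which depends smoothly on them.

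By a \emph{box} we mean an open set $U=G_0\,s_0(B)\subset\GG$, where $B$ is as above, $s_0:B\to\GG$ is a
smooth section, and $G_0$ is a neighbourhood of $e$ in $G$ diffeomorphic to a ball. We require $U$ to be
so small that
\begin{equation}\label{E:small}
 \text{all eigenvalues of $\ad y$ have modulus less than $1$}
\end{equation}
whenever $h\in U$ and the geodesic $G\exp(ity)h$, $0\leq t\leq1$, lies in $B$. Every point of $\GG$ lies in
a box.

\begin{proposition}\label{P:convex}
Let $U=G_0\,s_0(B)$ be a box. Then $\pi$ maps each component of $\pi^{-1}(U)$ biholomorphically onto a set
$O=G_0\,s_0(C)$, where $C\subset B$ is open and geodesically convex. Near each point of
$U\cap\partial O$, the set $O$ is one side of a Lipschitz graph.
\end{proposition}

\begin{proof}
The action of $\wt G$ identifies $\pi^{-1}(U)$ with $G_0\times\pi^{-1}(s_0(B))$. Let $\Gamma$ be a component of
$\pi^{-1}(s_0(B))$, regarded as a manifold spread over $B$. A lift to $\Gamma$ of a geodesic differs from
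a curve $\exp(ity)\lambda$ by the action of a path in $\wt G$. So $-\log\delta$ is convex along it.

Let $\omega:[0,1]\to\Gamma$ be a path, and let $c_t$ be the geodesic in $B$ that joins the projections of
$\omega(0)$ and $\omega(t)$. The set of $t$ for which $c_t$ lifts to a path from $\omega(0)$ to $\omega(t)$
contains $0$ and is open. Along all these lifts $\delta\geq\min(\delta\circ\omega)>0$, by convexity. Hence
$\pi$ has local inverses of a uniform size along them, and the set is also closed. Thus $c_1$ lifts to a
path from $\omega(0)$ to $\omega(1)$. This shows that the image $C$ of $\Gamma$ is convex. It also shows that
$\Gamma\to C$ is injective, since $c_1$ is constant if its endpoints agree.

Let $m_t(x,x')$ be the point at time $t$ on the geodesic from $x$ to $x'$. We claim that
\begin{equation}\label{E:cone}
 m_t(x,x')\in C\qquad\forall x\in\overline C\cap B,\ x'\in C,\ 0<t\leq1 .
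\end{equation}
Indeed, $m_t(x,\cdot)$ is a local diffeomorphism. So, if $C\ni x_k\to x$, then $m_t(x,x')=m_t(x_k,x_k')$
for suitable $x'_k\to x'$, and \eqref{E:cone} follows. Now let $x'$ range over a small ball in $C$. By
\eqref{E:cone}, in coordinates around any point of $B\cap\partial C$ there is a fixed truncated open cone
whose translate by each nearby point of $\overline C$ lies in $C$. This uniform cone condition gives the
last assertion.
\end{proof}

We call $(U,O,s)$ a \emph{chart}, where $s:O\to\Lambda$ is the inverse of $\pi$ on the given component,
and we write $bO:=U\cap\partial O$. If a path in $\Lambda$ has no limit while its projection tends to
$h\in\GG$, then the path eventually lies in $s(O)$ for some chart with $h\in bO$. Conversely, if a path in
$O$ tends to a point of $bO$, then its image under $s$ has no limit, as $s(O)$ is closed in
$\pi^{-1}(U)$. By Lemma~\ref{L:basic}-$(iii)$:
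\begin{itemize}
\item[$(*)$] If a path $\gamma$ in $O$ tends to a point of $bO$, then $\rho\circ s\circ\gamma$ eventually
leaves every compact subset of $D$.
\end{itemize}

A point of $bO$ is \emph{regular} if $bO$ is differentiable there. By Rademacher's theorem, almost every
point, with respect to surface measure, is regular. The tangent hyperplane at a regular point $h$
contains the tangent space of the orbit $Gh$. It is therefore of the form
\[
 \{Y^R(h):\im\xi_h(Y)=0\}=\{A^L(h):\im\alpha_h(A)=0\},\qquad \alpha_h=\xi_h\circ\Ad(h),
\]
where $\xi_h$ is a real linear form on $\g$, extended $\C$-linearly. We normalize so that $|\alpha_h|=1$ and
$\im\alpha_h>0$ on inward vectors. For $g\in G$ near $e$, the point $gh$ is regular and
$\alpha_{gh}=\alpha_h$.

By \eqref{E:cone}, the elements $y\in\g$ that give the geodesics from $Gh$ to the points of $C$ satisfy
$\xi_h(y)\geq0$. They form an open set, so the inequality is strict. Hence:
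\begin{itemize}
\item[$(**)$] If $h\in bO$ is regular, then every point of $O$ can be written as $g\exp(iy)h$, where
$g\in G$, and $y\in\g$ satisfies \eqref{E:small} and $\xi_h(y)>0$.
\end{itemize}

A smooth real vector field $V$ on an open subset of $U$ will be called \emph{tangent} if it is tangent to
$bO$ at almost every point. By the divergence theorem, this means that $V\chi_O=0$ as a distribution,
$\chi_O$ being the indicator function of $O$. Consequently, brackets of tangent fields are tangent, and
the local flow of a tangent field preserves $O$ up to null sets. Since $O$ is locally the interior of
its closure, this flow preserves $O$ and $bO$ exactly. In the other direction, if $V$ is transverse to
$bO$ at a regular point $h$, then a trajectory of $V$ or of $-V$ reaches $h$ from within $O$ in finite
time.

\begin{lemma}\label{L:liouville}
At every regular point, $\alpha_h(\h)=0$. Conversely, if $A\in\gc$ satisfies $\alpha_h(A)=0$ for almost every
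$h\in bO$ in every chart, then $A\in\h$.
\end{lemma}

\begin{proof}
The map $\rho$ is constant along the trajectories of $\h^L$, so the first assertion follows from $(*)$.
For the second, $(\zeta A)^L$ is tangent in every chart, for every $\zeta\in\C$. Its trajectories cannot
reach any $bO$, so it is complete on $\Lambda$. The bounded entire map
$\zeta\mapsto\rho(\lambda\exp(\zeta A))$ is constant, whence $A\in\h$.
\end{proof}
\medskip

\section{Some essential propositions}\label{S:essn}

Let $F:D\to D'$ be a proper holomorphic map, where $D'\subset\Cn$ is a bounded domain. Recall that $F$ is
open, surjective and finite-to-one, and is a covering over the complement of the analytic set of its
critical values \cite[Chapter~15]{Ru}. Let $K$ and $K'$ be the Bergman kernels of $D$ and $D'$, and let
$J$ denote the complex Jacobian determinant.

\begin{result}[Bell \cite{Be1}]\label{R:bell}
If $f_1,\dots,f_d$ are the local inverses of $F$ near a regular value $w$, then
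\[
 JF(p)\,K'(F(p),w)=\sum_{k=1}^dK(p,f_k(w))\,\overline{Jf_k(w)}\qquad\forall p\in D .
\]
\end{result}

Fix a basis $A_1,\dots,A_n$ of a complement of $\h$ in $\gc$. Given $X\in\aut(D')$, put $Z:=F^*X$. There
are unique meromorphic functions $z_k$ on $\Lambda$ such that $\wh Z:=\sum z_kA_k^L$ is $q$-related to
$Z$. We write $z:=\sum z_kA_k$, a meromorphic function with values in $\gc$.

\begin{proposition}\label{P:ext}
Let $X$ and $z$ be as above.
\begin{itemize}
\item[$i)$] There is an $\eps>0$ such that, for every $\lambda\in\Lambda$, the germ at $0$ of
$Y\mapsto z(\exp(Y)\lambda)$ extends meromorphically to $\{Y\in\gc:|Y|<\eps\}$.
\item[$ii)$] In every chart, $z\circ s$ extends meromorphically to a neighbourhood of each point of $bO$.
Denoting the extension by $z$, we have $\im\alpha_h(z(h))=0$ at every regular point $h$ at which $z$ is
holomorphic.
\end{itemize}
\end{proposition}

\begin{proof}
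Let $Q\Subset D'$ be a ball of regular values. Denote by $g_Y$ the time-one flow of $Y\in\gc$ on $D$.
Choose $\eps$ so that, for $|Y|<\eps$, $g_Y$ is defined on the relatively compact set $F^{-1}(Q)$, and so that
$\exp$ embeds $\{|Y|<\eps\}$ in $\GG$. For $p\in D$, $p'\in F^{-1}(Q)$ and $Y$ near $0$,
\[
 Jg_Y(p)\,K(g_Y(p),p')=K(p,g_{-\overline Y}(p'))\,\overline{Jg_{-\overline Y}(p')} .
\]
Indeed, for $Y\in\g$ this is the transformation rule for $K$, and both sides are holomorphic in $Y$. The
right-hand side is holomorphic on all of $\{|Y|<\eps\}$, whatever the point $p$. By Result~\ref{R:bell},
the function
\[
 \Theta_p(Y,w):=Jg_Y(p)\,JF(g_Y(p))\,K'(F(g_Y(p)),w)
\]
therefore extends to $\{|Y|<\eps\}\times Q$, holomorphically in $Y$ and antiholomorphically in $w$.

The functions $K'(\cdot,w)$, $w\in Q$, span a dense subspace of the Bergman space of $D'$, and that space
contains the polynomials. So we can choose $w_0,\dots,w_n\in Q$ such that the $1$-jets of the
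$K'(\cdot,w_j)$ at some point are linearly independent. The meromorphic functions
$\psi_j:=K'(\cdot,w_j)/K'(\cdot,w_0)$ then satisfy $d\psi_1\wedge\dots\wedge d\psi_n\not\equiv0$. Put
$\overline X_w:=\sum_k\overline{X_k(w)}\,\partial/\partial\overline w_k$. Differentiating the transformation
rule for $K'$ along the flow of $X$ gives
\[
 \frac{X\psi_j}{\psi_j}=\frac{\overline X_wK'}{K'}(\cdot,w_0)-\frac{\overline X_wK'}{K'}(\cdot,w_j)
 +\text{const}.
\]
The first two factors of $\Theta_p$ do not involve $w$. Hence the values of $\psi_j$ and $X\psi_j$ at
$F(g_Y(p))$ are rational expressions in the functions $\Theta_p(Y,w_k)$ and
$(\overline X_w\Theta_p)(Y,w_k)$. They thus extend meromorphically to $\{|Y|<\eps\}$. Taking
$p=\rho(\lambda)$, we obtain $(i)$ by applying Cramer's rule to the system
\[
 \sum_{k=1}^nz_k\,A_k^L(\psi_j\circ F\circ\rho)=(X\psi_j)\circ F\circ\rho,\qquad j=1,\dots,n .
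\]

A point of $bO$ has arbitrarily small neighbourhoods $U_0$ with $U_0\cap O$ connected. Applying $(i)$ at
a point of $s(U_0\cap O)$ gives the extension in $(ii)$. If $\im\alpha_h(z(h))\neq0$, then a trajectory
$\gamma$ of $\pm\wh Z$ reaches $h$ from within $O$ in finite time. The curve $F\circ\rho\circ s\circ\gamma$
is a trajectory of the complete field $\pm X$ over a bounded time interval, so it is relatively compact
in $D'$. As $F$ is proper, this contradicts $(*)$.
\end{proof}

The next proposition is the heart of the paper.

\begin{proposition}\label{P:refl}
Let $\lambda_*$ be a smooth point of the polar hypersurface of $z$. There exist complex subalgebras
$\s,\vv\subset\gc$ with
\[
 \operatorname{codim}\s=1,\qquad \s\cap\vv=\h,\qquad\s+\vv=\gc,
\]
that have the following properties. Call a regular boundary point $h$ \emph{flat} if $\ker\alpha_h=\s$.
\begin{itemize}
\item[$i)$] Near $\lambda_*$, the polar hypersurface is tangent to $\s^L$, and $z$ is holomorphic modulo
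$\vv$.
\item[$ii)$] In some chart, the flat points form a set of positive measure.
\item[$iii)$] An element $A\in\gc$ belongs to $\vv$ if and only if $\alpha_h(A)=0$ for almost every non-flat
$h\in bO$ in every chart.
\end{itemize}
\end{proposition}

\begin{proof}
Choose a coordinate polydisc centred at $\lambda_*$, with coordinates $(\eta_1,\eta')$, in which the polar
set is $P_*=\{\eta_1=0\}$. Let $\s$ be the set of $A\in\gc$ such that $A^L$ is tangent to $P_*$. It is a
proper complex subalgebra. It contains $\h$, since the polar set is a union of fibres of $q$.

Let $\vv$ be the smallest complex subspace containing $\h$ such that $z$ is holomorphic modulo $\vv$ at
$\lambda_*$. Then $\vv\neq\h$. If a linear form $\alpha$ vanishes on $\h$ but not on $\vv$, then
$\alpha\circ z$ has a pole along all of $P_*$. For $k=\exp A$, with $A\in\h$ small, we have
$z(\lambda k)\equiv\Ad(k^{-1})z(\lambda)$ modulo $\h$, and right translation by $k$ preserves $P_*$ near
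$\lambda_*$. Hence $[\h,\vv]\subset\vv$.

Call a regular point $h$ \emph{active} if $\alpha_h(\vv)\neq0$.
\smallskip

\noindent{\bf Claim.} \emph{An active point $h_0$ that is a density point of the set of active points
satisfies $\ker\alpha_{h_0}=\s$.}

\noindent In the local coordinates $(g,y)\mapsto g\exp(iy)h_0$, the set $bO$ is the product of a
neighbourhood of $e$ in $G$ with a Lipschitz hypersurface in $\g$, whose tangent hyperplane at $0$ is
$\ker\xi_{h_0}$. Call a small $y\in\g$ active if $h=\exp(iy)h_0$ is active, and then write
$\alpha_y:=\alpha_h$. By the density assumption, every unit vector of $\g\cap\ker\xi_{h_0}$ is a limit of
vectors $y/|y|$, where $y$ is active and $y\to0$.

Let $y$ be small and active. The function $g\mapsto\alpha_y(z(g\exp(iy)h_0))$ is meromorphic on a
neighbourhood of $e$ in $\GG$ that does not depend on $y$. By Proposition~\ref{P:ext}-$(ii)$, it is real
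on a dense open subset of the maximal totally real submanifold $G$ near $e$. So its values at $g$ and
$\bar g$ are complex conjugate. Replacing $g$ by $g\exp(iy)$, we get
\begin{equation}\label{E:refl}
 \alpha_y\big(z(gh_0\kappa_y)\big)=\overline{\alpha_y\big(z(\bar gh_0)\big)},\qquad
 \kappa_y:=\exp\big(2i\Ad(h_0^{-1})y\big),
\end{equation}
for $g$ in a fixed neighbourhood of $e$ in $\GG$. The right-hand side is a linear combination of the $n$
functions $\overline{z_k(\bar gh_0)}$, which do not depend on $y$.

Let $\Lambda_0\Subset\Lambda$ be a connected open set that contains our polydisc and a point $s(h_1)$, with
$h_1\in O$ close to $h_0$. For all sufficiently small active $y$, the function
\[
 f_y(\lambda):=\alpha_y\big(z(\lambda\kappa_y)\big)
\]
is defined and meromorphic on $\Lambda_0$. By \eqref{E:refl} and the identity theorem, the $f_y$ span a
space of dimension at most $n$. Their polar sets therefore all lie in one analytic hypersurface of
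$\Lambda_0$.

On the other hand, $f_y$ has a pole along $P_*\kappa_y^{-1}$. In a slightly smaller polydisc, this set is
a graph $\{\eta_1=e_y(\eta')\}$, and $e_y\to0$ uniformly as $y\to0$. Only finitely many irreducible
components of a hypersurface meet a given compact set. So only finitely many functions $e_y$ occur, and
$e_y\equiv0$ for all sufficiently small active $y$. In other words, $\eta_1(\lambda\kappa_y)=0$ for
$\lambda\in P_*$ near $\lambda_*$. Dividing by $|y|$ and letting $y\to0$, we find that
$\Ad(h_0^{-1})(\g\cap\ker\xi_{h_0})\subset\s$. The complex span of the left-hand side is the hyperplane
$\ker\alpha_{h_0}$. Since $\s\neq\gc$, the Claim follows.
\smallskip

By Lemma~\ref{L:liouville}, and because $\vv\neq\h$, the active points have positive measure in some
chart. By the Claim and Lebesgue's density theorem, almost every active point is flat. Thus $\s$ has
codimension one, and $(ii)$ and the ``only if'' part of $(iii)$ hold. An element of $\s$ that is
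annihilated by $\alpha_h$ at almost every non-flat point is annihilated almost everywhere, and so lies in
$\h$. This gives $\s\cap\vv=\h$, hence $\s+\vv=\gc$, and then the ``if'' part of $(iii)$. Finally, $\vv$ is
a subalgebra because $\dim\vv/\h=1$ and $[\h,\vv]\subset\vv$.
\end{proof}

We end this section with two classical results.

\begin{result}[Lie; see \cite{Ho}]\label{R:lie}
Let $\mathfrak{k}$ be a subalgebra of codimension one in a finite-dimensional real Lie algebra $\g$. Then
there is a homomorphism of $\g$ onto one of the algebras of vector fields
\[
 {\rm (I)}\ \ \R\partial_x,\qquad{\rm (II)}\ \ \R\partial_x+\R x\partial_x,\qquad
 {\rm (III)}\ \ \R\partial_x+\R x\partial_x+\R x^2\partial_x,
\]
such that $\mathfrak{k}$ is the preimage of the fields that vanish at $0$.
\end{result}

\begin{result}[Kashiwabara \cite{Ka}; see also \cite{BH}]\label{R:kash}
Let $\E$ and $\F$ be complementary smooth foliations of a connected, simply connected manifold $M'$.
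Suppose that, for any piecewise smooth paths $\gamma_1$ in a leaf of $\E$ and $\gamma_2$ in a leaf of $\F$
with the same initial point, there is a piecewise smooth map $R:[0,1]^2\to M'$ such that
$R(\cdot,0)=\gamma_1$, $R(0,\cdot)=\gamma_2$, each $R(\cdot,t)$ lies in a leaf of $\E$, and each
$R(t,\cdot)$ lies in a leaf of $\F$. Then $M'$ is the product of a leaf of $\E$ and a leaf of $\F$, and
$\E$, $\F$ are the product foliations.
\end{result}

If the two foliations are holomorphic, then so is this decomposition, because its two projections are
given by holonomy.
\medskip

\section{The proof of the Key Lemma}\label{S:key}

Apply Proposition~\ref{P:refl} to the given field, at a smooth point $\lambda_*$ of the polar set that lies
over $P$. By Lemma~\ref{L:basic}-$(ii)$, $\vv$ and $\s$ define complementary $\g$-invariant holomorphic
foliations $\E$ and $\F$ of $M^\circ$, by curves and by hypersurfaces respectively.
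\smallskip

\noindent{\bf Step 1.} \emph{A first integral of $\F$.}

\noindent Let $h_1$ be a flat point. As $\ker\xi_{h_1}=\Ad(h_1)\s$, the hyperplane $\g\cap\ker\xi_{h_1}$ is
a subalgebra of $\g$. Complexifying and integrating the homomorphism of Result~\ref{R:lie}, we get a
transitive action of $\GG$ by M\"obius maps on $T$, where $T=\C$ in cases (I) and (II), and
$T=\C\cup\{\infty\}$ in case (III). The isotropy algebra of $x_0:=h_1^{-1}\cdot0$ is $\s$. Put
$\tau(h):=h\cdot x_0$. Then $\ker d\tau=\s^L$. So $\tau\circ\pi$ descends to a $\wt G$-equivariant submersion
$M^\circ\to T$ whose level sets are tangent to $\F$. We denote all these maps by $\tau$. Put
$c:=\tau(\lambda_*)$. In case (III), we make a real M\"obius change of coordinate so that $c\neq\infty$.

In case (I), the $G$-orbits in $T$ are the horizontal lines. In the other cases they are the upper
half-plane, the lower half-plane, and the real axis, which includes $\infty$ in case (III).

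Consider a chart and a flat point $h\in bO$. An element $y\in\g$ vanishes at $\tau(h)$, as a vector field
on $T$, exactly when $\xi_h(y)=0$. In particular, the orbit $G\cdot\tau(h)$ is a curve. We claim that
\begin{equation}\label{E:support}
 \tau(O)\cap G\cdot\tau(h)=\varnothing .
\end{equation}
If not, then by $(**)$ we have $\exp(iy)\cdot\tau(h)\in G\cdot\tau(h)$ for some $y$ that satisfies
\eqref{E:small} and does not vanish at $\tau(h)$. This is clearly impossible in case (I). In the other
cases, $\tau(h)$ and $\exp(iy)\cdot\tau(h)$ are both real, and conjugation shows that $\exp(2iy)$ fixes
$\tau(h)$. A M\"obius flow with a non-constant orbit of period $2i$ is generated by a conjugate of
$k\pi x\partial_x$, with $k\in\Z\setminus\{0\}$. Then $\ad y$ has an eigenvalue of modulus $|k|\pi$,
contrary to \eqref{E:small}. This proves \eqref{E:support}.

Let $\W$ be the union of the sets $U\cap\tau^{-1}(G\cdot\tau(h))$ over all flat $h\in bO$. In case (I),
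\eqref{E:support} shows that $\im\tau(h)$ is an endpoint of the interval $\im\tau(O)$, so at most two orbits
occur. In every case, therefore, $\W$ is empty or is a closed real-analytic hypersurface in $U$, and
$\W\cap O=\varnothing$. At a regular point of $bO\cap\W$, this disjointness forces the two tangent
hyperplanes to agree. Hence the flat points are precisely the regular points that lie in $\W$. By
Proposition~\ref{P:refl}-$(iii)$,
\begin{equation}\label{E:tangent}
 \text{$A^L$ is tangent on $U\setminus\W$ for every $A\in\vv$.}
\end{equation}

\noindent{\bf Step 2.} \emph{Every field $Z=F^*X$, $X\in\aut(D')$, preserves $\E$ and $\F$.}

\noindent Complex hypersurfaces meet $bO$ in null sets. So, by Proposition~\ref{P:refl}-$(ii)$, there is a
flat point $h$ such that $z$ is holomorphic at $h$, $\tau(h)\neq\infty$, and the flat points have positive
measure in every neighbourhood of $h$. At the nearby flat points, $\wh Z$ is tangent to $\W$ by
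Proposition~\ref{P:ext}-$(ii)$; that is, $\wh Z\tau$ is real. By real-analyticity, $\wh Z\tau$ is real on
$\W$ near $h$. It is thus constant on the level sets of $\tau$ that make up $\W$. Hence the holomorphic form
$d(\wh Z\tau)\wedge d\tau$ vanishes at the points of a real hypersurface, and so identically. We conclude
that
\begin{equation}\label{E:a}
 \wh Z\tau=a\circ\tau\ \text{ near $h$, where $a$ is holomorphic and is real on $G\cdot\tau(h)$.}
\end{equation}
By the identity theorem, $d(Z\tau)\wedge d\tau\equiv0$ on $M^\circ$. So $Z$ preserves $\F$.

Let $A\in\vv$, and regard $[\wh Z,A^L]$ as a $\gc$-valued meromorphic function by means of the
left-invariant frame. In any chart, away from $\W$ and from the poles, the fields $\wh Z$, $A^L$ and
$iA^L$ are tangent near $bO$. So $[\wh Z,A^L]$ and $i[\wh Z,A^L]$ are tangent there. This means that
$\alpha_h([\wh Z,A^L](h))=0$ for almost every non-flat $h$. Recall that $\alpha_{gh}=\alpha_h$. By Fubini's
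theorem, for almost every non-flat $h$ the meromorphic function $\alpha_h\circ[\wh Z,A^L]$ vanishes on an
open piece of $Gh$, and hence on all of $\Lambda$. By Proposition~\ref{P:refl}-$(iii)$, $[\wh Z,A^L]$ takes
values in $\vv$. So $Z$ preserves $\E$.

Thus, in local coordinates $(\tau,\sigma)$ on $M^\circ$ such that $\sigma\in\C^{n-1}$ is constant along $\E$,
\begin{equation}\label{E:split}
 Z=a(\tau)\partial_\tau+Z_0,
\end{equation}
where $a$ is meromorphic and $Z_0$ is a meromorphic vector field in the variables $\sigma$ alone. From now
on, $Z$ is the given field with a pole along $P$.
\smallskip

\noindent{\bf Step 3.} \emph{Lifting paths to the leaves of $\E$.}

\noindent We first observe:
\begin{itemize}
\item[$(\dagger)$] If a smooth path $\gamma:[0,1]\to U$ is tangent to $\vv^L$, lies in $O$ for $t<1$, and
ends in $bO$, then $\gamma(1)\in\W$.
\end{itemize}
Otherwise, by \eqref{E:tangent}, the local leaf of $\vv^L$ through $\gamma(1)$ would lie in $bO$. But this
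leaf contains $\gamma(t)$ for $t$ near $1$.

Let $\mathbb{V}\subset\GG$ be the connected Lie subgroup with algebra $\vv$. Since $\vv\not\subset\s$, the
orbit $\mathbb{V}\cdot x_0$ is open. Its complement in $T$ consists of the fixed points $x_1,\dots,x_l$ of
$\mathbb{V}$. We have $l=0$, $l\leq1$ and $l\leq2$ in cases (I), (II) and (III) respectively. The maps
$\varphi_j(h):=h\cdot x_j$ descend to $\wt G$-equivariant holomorphic maps $\varphi_j:M^\circ\to T$ that are
constant along $\E$. The values $\tau(p),\varphi_1(p),\dots,\varphi_l(p)$ are distinct for every $p$. Moreover,
$(\tau,\varphi_1,\dots,\varphi_l)$ is a submersion, since the complex affine group is doubly transitive and
the M\"obius group is triply transitive. We now have:
\begin{itemize}
\item[$(\ddagger)$] Let $p\in M^\circ$. A piecewise smooth path in $T$ that starts at $\tau(p)$, stays in a
single $G$-orbit, and avoids the points $\varphi_j(p)$, lifts under $\tau$ to a path starting at $p$ in the
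leaf of $\E$ through $p$.
\end{itemize}
To see this, take $\lambda\in q^{-1}(p)$. The map $\tau$ is a fibration of the coset $\pi(\lambda)\mathbb{V}$
over $T\setminus\{\varphi_1(p),\dots,\varphi_l(p)\}$. So the given path lifts to a path $\gamma$ in this
coset, starting at $\pi(\lambda)$. Suppose that the lift of $\gamma$ to $\Lambda$ from $\lambda$ ceases to exist
at time $t_1$. Then, in some chart, $\gamma(t)\in O$ for $t$ slightly less than $t_1$, and
$\gamma(t_1)\in\W$ by $(\dagger)$. As $\tau\circ\gamma$ stays in one orbit, $\gamma(t)\in\W$ for these $t$ as
well. This contradicts $\W\cap O=\varnothing$. So $\gamma$ lifts to $\Lambda$, and applying $q$ gives
$(\ddagger)$.

In the next two steps we show that $S:=\tau(M^\circ)$ is a strip or a half-plane, and that $\tau$ maps
every leaf of $\E$ biholomorphically onto $S$.
\smallskip

\noindent{\bf Step 4.} \emph{Case} (I).

\noindent Choose $A\in\vv$ with $A^L\tau\equiv1$. For $\lambda\in\Lambda$, let
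$b_+(\lambda)\in\R\cup\{+\infty\}$ be the supremum of $\im\tau$ along the maximal trajectory of $iA^L$
through $\lambda$. This function is lower semicontinuous.

Suppose that $b_+(\lambda)<\infty$. Then the trajectory ends in some chart, at a point of $bO$ that lies in
$\W$ by $(\dagger)$. Hence $b_+(\lambda)=\sup\im\tau(O)$. If $\lambda'$ is close to $\lambda$, its trajectory also
enters $s(O)$. The projected trajectory then stays in $U$ until it has passed the level $\sup\im\tau(O)$,
so it meets $bO$. By the same reasoning, $b_+(\lambda')=\sup\im\tau(O)$. Thus $b_+$ is locally constant
where it is finite. With lower semicontinuity, this shows that each finite level set of $b_+$ is open
and closed. So $b_+$ is constant, and so is the analogous infimum $b_-$.

Consequently $S=\{b_-<\im x<b_+\}$, and vertical segments in $S$ lift to the leaves of $\E$ from any
initial point. Horizontal segments lift by $(\ddagger)$. Each leaf is therefore a covering of $S$, and so
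is mapped biholomorphically onto $S$. By Liouville's theorem, $S\neq\C$.
\smallskip

\noindent{\bf Step 5.} \emph{Cases} (II) \emph{and} (III).

\noindent In this step, ``half-plane'' means the upper or the lower half-plane.
\smallskip

\noindent{\bf Claim 1.} \emph{The function $a$ in \eqref{E:a} extends meromorphically to $\C$. It satisfies
$a(\bar x)=\overline{a(x)}$ and $Z\tau=a\circ\tau$ on $\tau^{-1}(\C)$, and it has a pole at $c$.}

\noindent Take $\lambda\in s(O)$ with $\pi(\lambda)$ near the point $h$ of \eqref{E:a}, and let $\mathbb{H}$ be
the half-plane that contains $\tau(\lambda)$. Choose $Y_0,Y_1\in\g$ that act on $T$ as $\partial_x$ and
$x\partial_x$. The points $\exp(t_0Y_0)\exp(t_1Y_1)\lambda$, with $t_0,t_1\in\R$, form a continuous section
of $\tau$ over $\mathbb{H}$. Since $\wh Z\tau$ is locally a meromorphic function of $\tau$, this section continues
$a$ meromorphically to $\mathbb{H}$. By Proposition~\ref{P:ext}-$(i)$, applied with $Y\in\C Y_0$, $a$
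continues from each point of $\mathbb{H}$ to a disc of fixed radius. So $a$ is meromorphic on a
neighbourhood of $\mathbb{H}\cup\R$. Being real on an interval, it extends to $\C$ by reflection. The
identity theorem gives $Z\tau=a\circ\tau$. Finally, at $\lambda_*$ the function $z$ is holomorphic modulo $\vv$
but not modulo $\h=\vv\cap\s$. Hence it is not holomorphic modulo $\s$, which means that $a$ has a pole at
$c$.
\smallskip

\noindent{\bf Claim 2.} \emph{Every pole $c'$ of $a$ has a neighbourhood $\Delta'$ such that no
$p\in M^\circ$ satisfies both $\tau(p)=c'$ and $\varphi_j(p)\in\Delta'$ for some $j$.}

\noindent The function $\theta(x):=\int_{c'}^xdx/a(x)$ vanishes at $c'$ to some order $m\geq2$. Write
$\theta=\text{const}\cdot w^m$, where $w$ is a local coordinate, chosen real on $\R$ if $c'\in\R$. Let
$\Delta'$ be a small disc centred at $c'$ in this coordinate, disjoint from $\R$ if $c'\notin\R$. Let $\iota$
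be the automorphism $w\mapsto e^{2\pi i/m}w$ of $\Delta'$. Then $\theta\circ\iota=\theta$, and $\iota$ fixes only
$c'$.

Suppose that $\tau(p)=c'$ and, say, $\varphi_1(p)\in\Delta'$. Put $x_*:=\iota^{-1}(\varphi_1(p))$. Then
$x_*\neq\varphi_1(p)$, because $\varphi_1(p)\neq\tau(p)$. Moving $p$ slightly within $\{\tau=c'\}$, we may
assume that $Z_0$ in \eqref{E:split} is holomorphic at $p$, that $x_*\notin\R$, and that
$x_*\neq\varphi_2(p)$ if $l=2$. Let $M_0$ be the component of $\tau^{-1}(\Delta')\subset M^\circ$ that
contains $p$. Move a short way from $p$ along its $\E$-leaf, so that $\tau$ lies in the half-plane containing
$x_*$. Then use $(\ddagger)$ to continue, within $M_0$, to a point of the leaf at which $\tau=x_*$. This shows
that the analytic set $\{\iota\circ\tau=\varphi_1\}\subset M_0$ is non-empty. Its codimension is at most one.
Writing $\Phi:=F\circ\varpi$, we can therefore find $p_*\in M_0$ with
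\[
 \iota(\tau(p_*))=\varphi_1(p_*),\qquad\Phi(p_*)\notin F(\Sigma(\g)).
\]

Near $p$ we have $a(\tau)\partial_\tau\Phi+Z_0\Phi=X\circ\Phi$. In terms of the local complex flows of $X$ and
$Z_0$, this says that
\[
 \exp(-\theta(\tau)X)\,\Phi\big(\tau,\exp(\theta(\tau)Z_0)\sigma\big)
\]
is independent of $\tau$. Hence $\Phi(\tau,\sigma)$ depends only on $(\theta(\tau),\sigma)$. The germ
$I(\tau,\sigma):=(\iota(\tau),\sigma)$ at $p$ thus satisfies
\begin{equation}\label{E:I}
 \Phi\circ I=\Phi,\qquad\tau\circ I=\iota\circ\tau,\qquad\varphi_1\circ I=\varphi_1 .
\end{equation}

Let $\Sigma'\subset D'$ be the union of $F(\Sigma(\g))$ and the set of critical values of $F$. This is a
proper analytic subset, and $\Phi$ is a covering over its complement. Join a point near $p$ to $p_*$ by a
path $\omega:[0,1]\to M_0$ that avoids $\Phi^{-1}(\Sigma')$ for $t<1$. Then $I$ continues analytically along
$\omega|_{[0,1)}$, with values in $M^\circ$, and \eqref{E:I} persists. As $t\to1$, the path
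$\varpi(I(\omega(t)))$ stays in a compact subset of $D$ and clusters only in the finite set
$F^{-1}(\Phi(p_*))$. So it converges, and $I(\omega(t))$ converges to some $p'\in M$. We have
$p'\in M^\circ$, because $\Phi(p')=\Phi(p_*)$. Now \eqref{E:I} gives
\[
 \tau(p')=\iota(\tau(p_*))=\varphi_1(p_*)=\varphi_1(p'),
\]
which is impossible. This proves Claim~2.
\smallskip

Suppose first that $l\geq1$. If $c$ were real, we could take $p$ with $\tau(p)=c$ and
$\varphi_1(p)\neq\infty$, and apply to it elements of $\wt G$ that act on $T$ as contractions with centre $c$.
This would contradict Claim~2. So $c\notin\R$, and by Claim~1 each half-plane contains a pole of $a$.

It follows that $\tau(p)$ and $\varphi_j(p)$ never lie in the same half-plane. For if they did, let $c'$ be a
pole in that half-plane. Using $\wt G$, we could arrange that $\varphi_j(p)\in\Delta'$ and that no
$\varphi_i(p)$ equals $c'$. By $(\ddagger)$, the $\E$-leaf of $p$ would contain a point at which $\tau=c'$,
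contrary to Claim~2. As $(\tau,\varphi_1)$ is an open map, it also follows that $\tau$ takes no value on the
real axis.

The last conclusion holds for $l=0$ too. Otherwise there is a $p$ with $\tau(p)\in\R$. By $(\ddagger)$, the
local inverse at $p$ of the restriction of $\tau$ to the $\E$-leaf continues along $\R$, and along all paths
in each half-plane. By the monodromy theorem, we get a non-constant holomorphic map $\C\to M$. This
contradicts Liouville's theorem.

Hence $S$ is a half-plane, and the $\varphi_j$ take no value in $S$. By $(\ddagger)$, each leaf of $\E$ is a
covering of $S$, and so is mapped biholomorphically onto $S$.
\smallskip

\noindent{\bf Step 6.} \emph{Passing from $M^\circ$ to $M$.}

\noindent Identify $S$ with $\Delta$, and let $N^\circ:=\tau^{-1}(0)\subset M^\circ$. By Steps 4 and 5, sliding
along the leaves of $\E$ gives a biholomorphism $M^\circ\cong\Delta\times N^\circ$ whose product foliations
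are $\E$ and $\F$.

Holomorphic maps into Stein manifolds, and holomorphic vector fields, extend across analytic sets of
codimension at least two. Thus $\tau$ and $\partial_\tau$ extend to $M$. So $\tau:M\to\Delta$ is a submersion,
and its zero fibre $N$ is a Stein manifold. The automorphisms of $M^\circ$ that come from $\Aut(\Delta)$
extend to automorphisms of $M$. Hence $M\setminus M^\circ$ meets all the fibres of $\tau$ in sets of the same
dimension, and so $N\setminus N^\circ$ has codimension at least two in $N$. Our biholomorphism and its
inverse therefore extend, and give $M\cong\Delta\times N$.

By Proposition~\ref{P:refl}-$(i)$, $P$ has an open piece in common with a fibre of $\tau$. Both are
irreducible, so they coincide. With Step~2, this proves the Key Lemma. \qed
\medskip

\section{The proof of Theorem~\ref{T:main}}\label{S:main}

Put $M_j:=\wt D_j$ and $\g_j:=\aut(D_j)$, and let $\wt F:M_1\to M_2$ be a lift of $F$. Since $F$ is proper,
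open and discrete, every path in $D_2$ has a continuous lift starting at any given preimage of its
initial point; see \cite[Chapter~II, \S3]{Ri}. The same is then true of $\wt F$.
\smallskip

\noindent{\bf Step 1.} \emph{Each component of the critical set splits both covers.}

\noindent Let $P$ be an irreducible component of the critical set of $\wt F$. As $F$ is finite and
$\Sigma(\g_2)$ has codimension at least two, some point of $P$ is mapped to a point of $D_2$ at which
suitable $X_1,\dots,X_n\in\g_2$ are linearly independent over $\C$. Since
\[
 \det(F^*X_1,\dots,F^*X_n)=\frac{\det(X_1,\dots,X_n)\circ F}{JF},
\]
one of the $F^*X_k$ has a pole along $P$. The Key Lemma gives a decomposition $M_1=\Delta\times N_1$ with
foliations $\E$, $\F$, such that $P$ is a leaf of $\F$.

Push $\E$ and $\F$ forward by $\wt F$ near a non-critical point of $\wt F^{-1}(M_2^\circ)$. The resulting
germs are $\g_2$-invariant, because the fields $F^*X$ preserve $\E$ and $\F$. By
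Lemma~\ref{L:basic}-$(ii)$, they extend to complementary holomorphic foliations $\E'$, $\F'$ of $M_2^\circ$.
The projection of the tangent bundle onto $\E'$ along $\F'$ extends holomorphically to $M_2$, and the
extension is an idempotent of trace one. So $\E'$ and $\F'$ extend to complementary foliations of $M_2$.
By the identity theorem, $d\wt F$ maps $\E$ into $\E'$ and $\F$ into $\F'$ everywhere.

In local product coordinates, $\wt F$ is thus the product of two maps, each with discrete fibres. Hence a
lift of a path in a leaf of $\E'$ or $\F'$ lies in a leaf of $\E$ or $\F$ respectively. Let $\gamma_1$,
$\gamma_2$ be paths in $M_2$ as in Result~\ref{R:kash}. Lift them, from a common point, to paths
$(x(t),\nu(0))$ and $(x(0),\nu(t))$ in $\Delta\times N_1$, and put
\[
 R(t_1,t_2):=\wt F(x(t_1),\nu(t_2)).
\]
In local product coordinates on $M_2$, the map $R$ has the form $(u_1(t_1),u_2(t_2))$. It therefore
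inherits piecewise smoothness from its edges $\gamma_1$ and $\gamma_2$. By Result~\ref{R:kash},
$M_2=S'\times N_2$, with product foliations $\E'$ and $\F'$. The Riemann surface $S'$ is simply connected and
carries non-constant bounded holomorphic functions, so $S'\cong\Delta$. With respect to the two
decompositions, $\wt F$ is a product map.
\smallskip

\noindent{\bf Step 2.} \emph{Combining the splittings.}

\noindent We use the same $\Lambda$ for all components $P$. Choose one component for each of the distinct
subalgebras $\s_i$ that arise, and let $\vv_i$, $\E_i$, $\F_i$, $\E'_i$, $\F'_i$ be the associated objects.
Every component of the critical set is then a leaf of some $\F_i$.

Let $i\neq j$. The points that are flat for $\s_i$ have positive measure in some chart, and they are not
flat for $\s_j$. By Proposition~\ref{P:refl}-$(iii)$, $\vv_j\subset\s_i$. As $\vv_i\not\subset\s_i$, the lines
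$\vv_i/\h$ are linearly independent. So their number $r$ is at most $n$; it is $0$ if $F$ has no critical
points. We also get $\E_j\subset\F_i$ and, by the identity theorem, $\E'_j\subset\F'_i$.

A leaf of $\F_1$ is thus a union of leaves of $\E_j$ for each $j>1$, and inherits the $j$-th product
decomposition. The same holds for a leaf of $\F'_1$, and the restriction of $\wt F$ to a leaf of $\F_1$
respects the inherited decompositions. Splitting off one disc at a time, we obtain
\[
 M_1=\Delta^r\times N,\qquad M_2=\Delta^r\times N',\qquad
 \wt F=\beta_1\times\dots\times\beta_r\times f,
\]
where the leaves of $\F_i$ are the sets $\{x_i=\text{const}\}$.
\smallskip

\noindent{\bf Step 3.} \emph{The remaining factor.}

\noindent Every component of the critical set of $\wt F$ has the form $\{x_i=\text{const}\}$. So
$f:N\to N'$ has no critical points. It inherits the path-lifting property from $\wt F$, and is therefore a
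covering. As $N'$ is simply connected, $f$ is a biholomorphism, and we use it to identify $N'$ with $N$.

If $D_1$ and $D_2$ are simply connected, then $\wt F=F$ is proper. So each $\beta_i$ is proper, and hence is a
finite Blaschke product. Finally, if $M_1$ or $M_2$ has no disc factor, then $r=0$. In that case $F$ is a
proper local biholomorphism, and hence a covering. \qed
\medskip

\section{The proofs of Theorem~\ref{T:lift} and Corollary~\ref{C:siegel}}\label{S:rest}

\noindent{\bf The proof of Theorem~\ref{T:lift}.} By the Key Lemma, $Z=F^*X$ has no poles, so it is
holomorphic. The map $F$ sends trajectories of $Z$ to trajectories of $X$. As $F$ is proper and $X$ is
complete, a trajectory of $Z$ stays in a compact subset of $D_1$ during any bounded time interval. Hence
$Z$ is complete. The identity $F\circ\exp(tZ)=\exp(tX)\circ F$ shows that $\exp(tX)$ preserves the set of
critical values of $F$. \qed
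\medskip

\noindent{\bf The proof of Corollary~\ref{C:siegel}.} The domain $D=D(\Omega,H)$ is convex and contains no
complex line. So it is simply connected and biholomorphic to a bounded pseudoconvex domain. Taking $H$
to be $\C$-linear in its first argument, the complete affine vector fields
\[
 v\cdot\partial_z\quad(v\in\R^k),\qquad Y_b:=b\cdot\partial_u+2iH(u,b)\cdot\partial_z\quad(b\in\C^m)
\]
span a nilpotent subalgebra $\g\subset\aut(D)$. As $Y_b-iY_{ib}=2b\cdot\partial_u$, the complex span of $\g$
contains all constant vector fields. Thus $\Sigma(\g)=\varnothing$.

By Theorem~\ref{T:main}, $D_1$ and $D_2$ are biholomorphic, and if $F$ is not a biholomorphism then both
have a disc factor. A domain that splits also has a disc factor. Any domain $\Delta\times N$ has the
branched proper self-map $(x,\nu)\mapsto(x^2,\nu)$. It therefore suffices to prove that $D$ splits if it has
a branched proper self-map.

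In that situation, as in Step~1 of Section~\ref{S:main}, the Key Lemma applies with the algebra $\g$
above. Since $\g$ is nilpotent, we are in case (I) of Section~\ref{S:key}. So $Y\tau$ is a real constant for
each $Y\in\g$. It follows that $\tau=\ell(z)+\mu(u)+\text{const}$, where $\ell$ and $\mu$ are linear and
$\ell$ has real coefficients. Since $Y_b\tau=\mu(b)+2i\ell(H(u,b))$ is a real constant for every $b$, we get
$\ell\circ H=0$ and $\mu=0$.

Let $V$ be the holomorphic vector field tangent to $\E$ with $V\tau=1$. For $Y\in\g$, the bracket $[Y,V]$ is
tangent to $\E$ and annihilates $\tau$, so it vanishes. Hence $V$ is a constant field $(w,b')$, with
$H(b',b)=0$ for all $b$. This forces $b'=0$. By Step~4 of Section~\ref{S:key}, $\tau$ maps each leaf of $\E$
onto the same horizontal strip or half-plane. In particular, $D$ is invariant under translation by
$\R(w,0)$. As $\Omega$ contains no line, $w$ is real. The same fact about the leaves now gives
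$\Omega=Iw+\Omega_0$, where $I$ is an interval and $\Omega_0\subset\ker\ell$. Together with $\ell\circ H=0$, this
says that $D$ splits. \qed
\medskip

\begin{thebibliography}{99}

\bibitem{Al} H. Alexander, \emph{Proper holomorphic mappings in $\C^n$}, Indiana Univ. Math. J.
\textbf{26} (1977), 137--146.

\bibitem{Ba} D.E. Barrett, \emph{Holomorphic equivalence and proper mapping of bounded Reinhardt domains
not containing the origin}, Comment. Math. Helv. \textbf{59} (1984), 550--564.

\bibitem{Be1} S.R. Bell, \emph{The Bergman kernel function and proper holomorphic mappings}, Trans. Amer.
Math. Soc. \textbf{270} (1982), 685--691.

\bibitem{Be2} S.R. Bell, \emph{Proper holomorphic mappings between circular domains}, Comment. Math. Helv.
\textbf{57} (1982), 532--538.

\bibitem{BJ} G. Bharali and J. Janardhanan, \emph{Proper holomorphic maps between bounded symmetric
domains revisited}, Pacific J. Math. \textbf{271} (2014), no.~1; arXiv:1302.2406.

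\bibitem{BH} R.A. Blumenthal and J.J. Hebda, \emph{Ehresmann connections for foliations}, Indiana Univ.
Math. J. \textbf{33} (1984), 597--611.

\bibitem{He} S. Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press,
1978.

\bibitem{HN} G.M. Henkin and R. Novikov, \emph{Proper mappings of classical domains}, in: Linear and
Complex Analysis Problem Book, Lecture Notes in Math. \textbf{1043}, Springer, 1984, 625--627.

\bibitem{Ho} K.H. Hofmann, \emph{Lie algebras with subalgebras of co-dimension one}, Illinois J. Math.
\textbf{9} (1965), 636--643.

\bibitem{IK} A.V. Isaev and N.G. Kruzhilin, \emph{Proper holomorphic maps between Reinhardt domains in
$\C^2$}, Michigan Math. J. \textbf{54} (2006); arXiv:math/0407040.

\bibitem{Ka} S. Kashiwabara, \emph{The decomposition of a differentiable manifold and its applications},
T\^ohoku Math. J. \textbf{11} (1959), 43--53.

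\bibitem{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of Differential Geometry}, Vol.~II,
Interscience, 1969.

\bibitem{Lo} J.-J. Loeb, \emph{Action d'une forme r\'eelle d'un groupe de Lie complexe sur les fonctions
plurisousharmoniques}, Ann. Inst. Fourier \textbf{35} (1985), no.~4, 59--97.

\bibitem{MNT} N. Mok, S.-C. Ng and Z.-H. Tu, \emph{Factorization of proper holomorphic maps on irreducible
bounded symmetric domains of rank $\geq2$}, Sci. China Math. \textbf{53} (2010), 813--826.

\bibitem{Pa} R.S. Palais, \emph{A global formulation of the Lie theory of transformation groups}, Mem.
Amer. Math. Soc. \textbf{22} (1957).

\bibitem{Ri} S. Rickman, \emph{Quasiregular Mappings}, Springer, 1993.

\bibitem{Ru} W. Rudin, \emph{Function Theory in the Unit Ball of $\C^n$}, Springer, 1980.

\bibitem{Se} A. Seo, \emph{Remark on proper holomorphic maps between reducible bounded symmetric domains},
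Taiwanese J. Math. \textbf{22} (2018), 325--337.

\bibitem{St} K. Stein, \emph{\"Uberlagerungen holomorph-vollst\"andiger komplexer R\"aume}, Arch. Math.
\textbf{7} (1956), 354--361.

\bibitem{Ts} I-H. Tsai, \emph{Rigidity of proper holomorphic maps between symmetric domains},
J. Differential Geom. \textbf{37} (1993), 123--160.

\bibitem{Tu} Z.-H. Tu, \emph{Rigidity of proper holomorphic mappings between equidimensional bounded
symmetric domains}, Proc. Amer. Math. Soc. \textbf{130} (2002), 1035--1042.

\bibitem{Tum} A.E. Tumanov, \emph{Finite-dimensionality of the group of CR automorphisms of a standard CR
manifold, and proper holomorphic mappings of Siegel domains}, Math. USSR-Izv. \textbf{32} (1989),
655--662.

\bibitem{TK} A.E. Tumanov and G.M. Khenkin, \emph{Local characterization of holomorphic automorphisms of
Siegel domains}, Funct. Anal. Appl. \textbf{17} (1983), 285--294.

\end{thebibliography}

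\end{document}
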